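\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}

\newcommand{\calR}{\mathcal{R}}
\newcommand{\elec}{\mathcal{E}}
\newcommand{\NP}{{\normalfont\textsf{NP}}}
\newcommand{\take}{\mathit{take}}
\newcommand{\pass}{\mathit{skip}}
\newcommand{\Bonus}{\mathrm{Bonus}}
\newcommand{\Choice}{\mathrm{Choice}}
\newcommand{\Test}{\mathrm{Test}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\title{A Short Proof of the Hardness of Free-Riding\\ in Multi-Issue Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fair rules for a sequence of decisions favor voters who have lost in the past.
A voter can exploit this by free-riding, that is, by hiding her approval of a
candidate that wins anyway. Lackner, Maly and Nardi proved that deciding whether
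this pays off is \NP-complete for large classes of sequential Thiele and OWA
rules. We give a simpler, self-contained proof under the same hypotheses. Three
short constructions replace their six reductions. In particular, one election,
which does not depend on the weights, serves for all the OWA rules concerned.
\end{abstract}

\section{Introduction}

A group that decides many issues can compensate the losers of one decision in the
next. A rule that does so also gives voters a reason to look like losers. If a
candidate is sure to win, one of its supporters can disown it, enjoy its victory,
and be compensated later. Lackner, Maly and Nardi~\cite{LMN} study this behavior
under the name \emph{free-riding}. They show that it is almost always possible,
and they argue that it is nevertheless harder to profit from than it seems.

The technical core of that argument is a hardness theorem for sequential rules:
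even a voter who knows all future ballots faces an \NP-complete problem when she
asks whether free-riding can help her. The theorem has four parts
\cite[Theorems~9--12]{LMN}, collected below as Theorem~\ref{thm:main}. Its
original proof consists of six reductions from \textsc{3-SAT}. We prove all four
parts, with the following simplifications:

\begin{itemize}
\item For Thiele rules, one reduction from exact cover yields two of the four
parts. Its converse direction holds for arbitrary ballots of the manipulator, so
we never have to work out in which issues she is able to free-ride.
\item For the egalitarian rule, free-riding only selects between candidates that
the manipulator approves. Hence there are no gains and losses to balance, and no
phase that restores the voters' satisfaction before the last issue.
\item For OWA rules, the original proof chooses among three reductions, one with
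two subcases, according to where the weight vector decreases. We need no cases.
An exact cover makes all voters equally satisfied except the manipulator, who is
one point behind. The last issue then compares just the first and the last weight.
\end{itemize}

Apart from the \NP-hardness of \textsc{SAT} and of exact cover, we use no earlier
results.

\subsection{Structure}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:possible} shows on a
small election how free-riding can succeed. Section~\ref{sec:complexity} states
and proves the hardness theorem, and Section~\ref{sec:discussion} concludes.

\subsection{Related Work}

The problems and the statement of Theorem~\ref{thm:main} are due to Lackner, Maly
and Nardi~\cite{LMN}, and we know of no proof other than theirs. We keep several
of their devices. From their Theorem~9 we take the unanimous opening issues, the
private candidates, the twin of the manipulator, and the use of a large group of
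voters to cancel what she gains. From their Theorem~10 we take an issue in which
the worst-off voters catch up. From their Theorem~11 we take the idea of an
unwanted candidate that wins if the manipulator withholds her support.

Exact cover is a familiar source of hardness for greedy rules in
\emph{multi-winner voting}. The closest construction is by Faliszewski, Gawron
and Kusek~\cite{FGK}. They represent elements by large groups of voters, let
single approvals steer the greedy choices, and detect uncovered elements in a
later step. Our Thiele reduction follows this pattern; see also Zech et
al.~\cite{ZBET}. Bullinger et al.~\cite{BDLM} show that it is \NP-hard to decide
whether a voter benefits from abstention under sequential Thiele rules. These
papers concern committees chosen from a single approval profile.

Sequences of single-winner decisions are also known as \emph{perpetual} or
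\emph{temporal voting}~\cite{Lackner}. Strategyproofness in that setting has been
studied by Elkind, Neoh and Teh~\cite{ENT} and by Borodin and Lueger~\cite{BL}.

\section{The Model}\label{sec:model}

We use the model of~\cite{LMN}. An election has $n$ voters and a sequence of
issues. Issue~$i$ has a set $C_i$ of candidates, of which voter~$v$ approves a
subset $A_i(v)\subseteq C_i$. A voter \emph{wins} an issue if she truly approves
the selected candidate, and her \emph{satisfaction} is the number of issues she
wins. The rule sees only the submitted ballots. We therefore define the
\emph{level} of a voter as the number of issues so far whose winner was on her
submitted ballot. The voters of minimum level are \emph{worst off}.

A sequential rule assigns a score to each vector of levels. In each issue it
selects the candidate that gives the highest score once the levels of its
supporters are raised by one. Ties go to the earliest candidate in a fixed order.
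As in~\cite{LMN}, a reduction may place its candidates in this order as it wishes.

\subsection{OWA rules}

An OWA rule~\cite{ABLMR} has, for each $n$, nonnegative weights
$\alpha_1,\dots,\alpha_n$ with $\alpha_1>0$. The score of the sorted levels
$s_1\le\dots\le s_n$ is $\sum_r\alpha_rs_r$. Raising one voter from level $s$ to
$s+1$ changes the last entry equal to $s$. Thus it adds $\alpha_r$ to the score,
where $r$ is the number of voters of level at most $s$. This gives three facts.
\begin{itemize}
\item[(O1)] Raising a voter never lowers the score.
\item[(O2)] Raising a unique worst-off voter adds $\alpha_1$. Raising a voter of
maximum level adds $\alpha_n$.
\item[(O3)] If the weights are nonincreasing, then replacing a supporter of a
candidate by a non-supporter of equal or lower level does not lower the
candidate's score.
\end{itemize}
The \emph{egalitarian rule} has weights $(1,0,\dots,0)$. It selects the first
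candidate supported by all worst-off voters and, if there is none, the first
candidate overall.

\subsection{Thiele rules}

A Thiele rule is given by a nonincreasing function
$f\colon\{1,2,\dots\}\to\mathbb R_{\ge0}$ with $f(1)>0$. Each voter of level $s$
contributes $f(1)+\dots+f(s)$ to the score. Equivalently, she has \emph{weight}
$f(s+1)$, and the candidate whose supporters weigh most is selected. Constant
functions give the \emph{utilitarian rule}.

\subsection{Free-Riding}

\begin{definition}
Let $w_i$ be the winner of issue $i$ when all ballots are truthful. Suppose that
one voter $v$ changes her ballot to $A_i^*(v)$ in the issues $i$ of some set $I$,
and let $w_i^*$ be the resulting winners. This is \emph{free-riding} if, for all
$i\in I$,
\[
w_i\in A_i(v),\qquad w_i\notin A_i^*(v),\qquad w_i^*=w_i.
\]
For \emph{generalized free-riding}, the last condition is relaxed to
$w_i^*\in A_i(v)$. In both cases, $v$ is \emph{successful} if her satisfaction
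strictly increases.
\end{definition}

Throughout, $v$ is the manipulator. To describe an issue, we \emph{list} some
candidates in tiebreaking order and name their supporters. The listed candidates
are always followed by one \emph{private} candidate per voter, with that of $v$
last. A voter who approves no listed candidate approves just her own private
candidate; private candidates have no other true approvals. All ballots that we
construct are nonempty, and our converse arguments allow $v$ to submit an empty
ballot. The proofs are therefore valid whether or not empty ballots are admitted.

\section{Possibility of Free-Riding}\label{sec:possible}

We start with the mechanism on which the OWA reduction will end. The election
below extends Example~3 of~\cite{LMN} and handles both families of their
Theorem~5 at once. (For OWA rules, their proof also relies on an $n$ with
$\alpha_1>\alpha_n$.)

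\begin{proposition}\label{prop:possible}
Free-riding in a single issue can be successful under every non-utilitarian
Thiele rule, and under every OWA rule with $\alpha_1>\alpha_n$ for some $n$.
\end{proposition}

\begin{proof}
For a Thiele rule, take $n=2$ and $\ell$ with $f(\ell)>f(\ell+1)$. For an OWA
rule, take the given $n$ and $\ell=1$. Each of the first $\ell$ issues lists one
candidate, approved by everybody. The last issue lists none. With truthful
ballots, all its candidates tie and $v$ loses it.

Let $v$ submit her private candidate in issue $\ell$. All levels are equal and
the listed candidate has $n-1\ge1$ supporters, so it still wins. Now $v$ is one
level below all others. In the last issue her candidate adds $f(\ell)$ or
$\alpha_1$ to the score, and every other candidate adds $f(\ell+1)$ or
$\alpha_n$, respectively. So she wins every issue.
\end{proof}

\section{Computational Complexity}\label{sec:complexity}

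For a fixed sequential rule $\calR$, consider the following problem.

\medskip\noindent
\begin{tabular}{@{}ll}
\multicolumn{2}{@{}l}{\textsc{(Generalized-)Successful-$\calR$-Free-Riding}}\\
\textbf{Input:} & An election and one of its voters, $v$.\\
\textbf{Question:} & Can $v$ perform successful (generalized) free-riding?
\end{tabular}
\medskip

\begin{theorem}[Lackner, Maly and Nardi]\label{thm:main}
\textsc{Successful-$\calR$-Free-Riding} is \NP-complete for
\begin{itemize}
\item[(a)] every Thiele rule with $f(1)=\dots=f(\ell)>f(\ell+1)>f(\ell+2)>\cdots$
for some $\ell\ge1$, and
\item[(b)] the egalitarian rule.
\end{itemize}
\textsc{Generalized-Successful-$\calR$-Free-Riding} is \NP-complete for
\begin{itemize}
\item[(c)] every non-utilitarian Thiele rule with $f(s)>0$ for all $s$, and
\item[(d)] every OWA rule with $\alpha_1\ge\dots\ge\alpha_n$ and
$\alpha_1>\alpha_n$ for all $n\ge2$.
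\end{itemize}
\end{theorem}

As in~\cite{LMN}, we take it that $\calR$ can be evaluated in polynomial time.
This is needed only for membership in \NP: guess the ballots of $v$ and run the
rule with and without the change.

For hardness we use two \NP-complete problems~\cite{GJ}. \textsc{SAT} asks
whether a formula in conjunctive normal form is satisfiable. \textsc{X3C} asks,
given a set $U$ of $3q\ge3$ elements and triples $S_1,\dots,S_m\subseteq U$,
whether some of the triples form an \emph{exact cover}, that is, a partition of
$U$. All elections below can plainly be built in polynomial time.

\subsection{Thiele rules}

Scale $f$ so that $f(1)=1$, and let $\ell$ satisfy
$f(1)=\dots=f(\ell)>f(\ell+1)$. Fix an integer $K\ge3$ with
\begin{equation}\label{eq:K}
K\cdot f(\ell+1)<K-1.
\end{equation}
Both constants depend only on the rule.

Given an instance of \textsc{X3C}, create a triple $D_j$ of three new dummy
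elements for each $j\le m$. Represent each element, dummy or not, by a
\emph{block} of $K$ voters. The other voters are $v$, her twin $u$, and
\emph{helpers}, who are created anew for each issue that mentions them. The
election opens with $\ell-1$ issues that each list one candidate, approved by
everybody. After that, we use three kinds of issues.
\begin{itemize}
\item $\Bonus(j)$ lists one candidate, approved by $v$, $u$ and two helpers.
\item $\Choice(j)$ lists $\pass_j$, approved by $u$ and the blocks of $D_j$, and
then $\take_j$, approved by $v$ and the blocks of $S_j$.
\item $\Test(X)$, for a set $X$ of elements, lists one candidate for each
$e\in X$, approved by the block of $e$, and then a candidate $p$, approved by $v$
and $K-1$ helpers.
\end{itemize}
The election $\elec$ continues with $\Bonus(j),\Choice(j),\Test(D_j)$ for
$j=1,\dots,m$, and ends with $\Test(U)$. The election $\elec'$ arises from $\elec$
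by deleting $u$ and all issues $\Bonus(j)$ and $\Test(D_j)$, and letting $v$
approve both $\pass_j$ and $\take_j$.

After the opening, call a block or helper \emph{fresh} while its level is
$\ell-1$. Say that $S_j$ is \emph{taken} if $\take_j$ wins.

\begin{lemma}\label{lem:blocks}
The following hold in both $\elec$ and $\elec'$, whatever ballots $v$ submits.
\begin{itemize}
\item[(i)] No private candidate ever wins.
\item[(ii)] Voter $v$ wins $\Test(X)$ only if no block of $X$ is fresh.
\item[(iii)] Voter $v$ wins $\Test(U)$ only if the taken triples form an exact
cover.
\end{itemize}
The converses of (ii) and (iii) hold if $v$ is truthful in the test concerned.
\end{lemma}

\begin{proof}
Every voter weighs at most $1$, so a private candidate gets weight at most $2$,
from its owner and from $v$. On the other hand, each issue lists a candidate with
two supporters of weight $1$ besides $v$. In the opening these are any two block
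voters. Later they are helpers of the issue or, in $\Choice(j)$, voters of $D_j$.
These have approved no listed candidate since the opening, so by induction they
are fresh. This proves~(i).

A fresh block weighs $K$, and by~\eqref{eq:K} any other block weighs less than
$K-1$. The weight of $p$ lies between $K-1$ and $K$, and $p$ is listed last. This
gives (ii) and its converse.

In $\Choice(j)$, the weight of $\pass_j$ is at least $3K$. If a block of $S_j$ is
not fresh, the weight of $\take_j$ is less than $2K+(K-1)+1=3K$. Hence the taken
triples are disjoint. At $\Test(U)$, the fresh blocks of $U$ are those of the
uncovered elements, so (iii) and its converse follow from (ii) and its converse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We use $\elec$. Voter $v$ always wins the opening and the bonus issues. If she
wins $\Choice(j)$, then the blocks of $D_j$ stay fresh and she loses
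$\Test(D_j)$. So with any ballots she wins at most $\ell-1+2m$ issues before the
last one.

Let $J$ index a family of pairwise disjoint triples. Let $v$ submit her private
candidate in $\Bonus(j)$ for $j\in J$ and be truthful elsewhere. By
Lemma~\ref{lem:blocks}(i), this is free-riding. We show by induction on $j$ that
$v$ and $u$ enter $\Bonus(j)$ at a common level $s\ge\ell-1$, and that $S_j$ is
taken exactly if $j\in J$.
\begin{itemize}
\item If $j\notin J$, both enter $\Choice(j)$ at level $s+1$. The blocks of $D_j$
are fresh, so $\pass_j$ wins. Then $v$ wins $\Test(D_j)$, and both have level
$s+2$.
\item If $j\in J$, all six blocks in $\Choice(j)$ are fresh. Voter $v$ weighs
$f(s+1)$ and $u$ weighs $f(s+2)<f(s+1)$, so $\take_j$ wins. Then $v$ loses
$\Test(D_j)$, and both have level $s+1$.
\end{itemize}
Thus $v$ wins exactly $\ell-1+2m$ issues before the last one. Truthful voting is
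the case $J=\emptyset$, in which she loses $\Test(U)$. If $J$ indexes an exact
cover, she wins $\Test(U)$ and is successful. Conversely, by the first paragraph,
success requires winning $\Test(U)$, and Lemma~\ref{lem:blocks}(iii) then yields
an exact cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
We use $\elec'$, where $v$ wins all issues before the last whatever she submits.
If she is truthful, every $\pass_j$ wins and she loses $\Test(U)$. So success
implies an exact cover, by Lemma~\ref{lem:blocks}(iii). Given an exact cover, let
her submit $\{\take_j\}$ in $\Choice(j)$ for each $S_j$ in the cover and be
truthful elsewhere. These triples are disjoint and her weight is positive, so
exactly these are taken. This is generalized free-riding, and she wins $\Test(U)$.
\end{proof}

\subsection{The egalitarian rule}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take an instance of \textsc{SAT} with variables $x_1,\dots,x_m$. By adding a new
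variable as a unit clause, we may assume that the all-false assignment does not
satisfy it. The voters are $v$, $u$, $z$ and the clauses. There are four
consecutive issues for each variable $x_i$, and one last issue. Their listed
candidates have the following supporters.
\begin{center}
\begin{tabular}{cll}
\toprule
Issue & First candidate & Second candidate\\
\midrule
$(i,1)$ & all clauses & (none listed)\\
$(i,2)$ & everybody & (none listed)\\
$(i,3)$ & $v,z$, clauses containing $x_i$ & $v,u,z$, clauses containing $\neg x_i$\\
$(i,4)$ & $v,u$ & everybody\\
\midrule
last & all clauses & $v,u,z$\\
\bottomrule
\end{tabular}
\end{center}

Suppose first that $v$ is truthful, except that in some issues $(i,2)$ she
submits a ballot without the listed candidate. Set $x_i$ to true for these $i$
and to false otherwise. We show by induction that, after each group of four
issues, $v,u,z$ share a level, and each clause exceeds it by the number of its
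literals made true so far.

Let $v,u,z$ enter $(i,1)$ at level $t$. They are worst off and support different
candidates, so the first candidate wins. It also wins $(i,2)$: either everybody
supports it, or the worst-off voters $v$ and $u$ support no common candidate. All
clauses now have level at least $t+2$.
\begin{itemize}
\item If $x_i$ is false, $v,u,z$ have level $t+1$. The second candidate wins
$(i,3)$, because the first lacks $u$. The three are still worst off, so the
second candidate wins $(i,4)$, because the first lacks $z$. Over the four issues,
all voters rise by $3$, except that clauses containing $\neg x_i$ rise by $4$.
\item If $x_i$ is true, $v$ alone is worst off, so the first candidate wins
$(i,3)$. Then exactly $v$ and $u$ are worst off, at level $t+1$, so the first
candidate wins $(i,4)$. All voters rise by $2$, except that clauses containing
$x_i$ rise by $3$.
\end{itemize}
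This completes the induction. In the last issue, the second candidate wins if and
only if no clause is worst off, that is, if and only if the assignment is
satisfying. So free-riding can produce every assignment, and the satisfaction of
$v$ is $3m+1$ for a satisfying one and $3m$ otherwise. Truthful voting gives $3m$.

It remains to see that $v$ cannot free-ride in any other issue. Consider the
first other issue in which she deviates. If it is $(i,1)$ or the last issue, she
does not approve the truthful winner. If it is $(i,3)$ or $(i,4)$, the truthful
winner is the second candidate. In both cases above she is worst off at that
point, so the second candidate cannot win without her support.
\end{proof}

\subsection{OWA rules}

We now arrange that $v$ can reach the final position of
Proposition~\ref{prop:possible} precisely by selecting an exact cover.

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
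Take an instance of \textsc{X3C} in which every element lies in some triple. We
may assume that $S_1$ belongs to no exact cover: add six new elements
$e_1,\dots,e_6$ and the triples $\{e_1,e_2,e_4\}$, $\{e_1,e_2,e_3\}$,
$\{e_4,e_5,e_6\}$, and call the first of these $S_1$. Write $|U|=3q$ for the
resulting instance.

The voters are $v$, the elements of $U$, and helpers $h_1,\dots,h_q$. The issues
are as follows.
\begin{enumerate}
\item There are $q$ \emph{opening issues}. The $j$-th lists one candidate,
approved by $h_j$ and all elements.
\item There are $q$ \emph{selection issues}. Each lists \emph{decoys}
$S_1^\circ,\dots,S_m^\circ$ and then the triples $S_1,\dots,S_m$. Both $S$ and
$S^\circ$ are approved by the elements of $S$ and by all helpers. Voter $v$
approves all triples and no decoy.
\item The \emph{last issue} lists no candidate.
\end{enumerate}

With truthful ballots, the listed candidate wins the $j$-th opening issue by (O1)
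and (O3), since $h_j$ has level $0$. Voter $v$ does not approve these winners, so
she cannot deviate in the opening. After it, she has level $0$, the helpers have
level $1$, and the elements have level $q$.

Call a selection issue \emph{regular} if its winner is a triple on the submitted
ballot of $v$. We make two observations.
\begin{itemize}
\item[(A)] \emph{If the first $j-1$ selection issues are regular, then in the
$j$-th the support of $v$ adds $\alpha_1>0$ to the score of any candidate.}
Indeed, she has level $j-1$ and all others have level at least $j$, so (O2)
applies.
\item[(B)] \emph{If all selection issues are regular and $v$ is truthful in the
last issue, then she wins it if and only if the $q$ selected triples form an
exact cover.} Indeed, she has level $q$. After an exact cover, all others have
level $q+1$, and she wins by (O2), as $\alpha_1>\alpha_n$. Otherwise some element
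is uncovered and has level $q$ too. Its private candidate ties with hers and
comes earlier.
\end{itemize}

Suppose that $v$ is truthful. By (A) and induction, each triple beats its decoy,
so all selection issues are regular. (Private candidates have no supporters
there.) Let $W_1,\dots,W_q$ be their winners. In the first selection issue all
triples tie, so $W_1=S_1$. By (B), $v$ loses the last issue. Hence her truthful
satisfaction is $q$, and she cannot deviate in the last issue either.

Suppose that $v$ is successful. Then she wins every selection issue and the last
issue. A triple that is missing from her ballot ties with its decoy and cannot
win. So all selection issues are regular, and (B) yields an exact cover.

Conversely, let an exact cover be given. Order it as $T_1,\dots,T_q$ with
$T_j\ne W_j$ for all $j$. This is possible: when we choose $T_q,\dots,T_2$ in
turn, at least two triples are left each time, and $W_1=S_1$ is not in the cover.
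Let $v$ submit $\{T_j\}$ in the $j$-th selection issue. If $T_1,\dots,T_{j-1}$
have won, the elements of $T_j$ have level $q$, the least among all elements. By
repeated use of (O3), no decoy scores higher than $T_j^\circ$. Every triple other
than $T_j$ ties with its decoy, whereas $T_j$ beats $T_j^\circ$ by (A). So $T_j$
wins. As $T_j\neq W_j$, this is generalized free-riding, and by (B) it is
successful.
\end{proof}

\section{Discussion and Research Directions}\label{sec:discussion}

The reductions use little about the rules. For Thiele rules, the election depends
only on the position and the size of the first decrease of $f$. For OWA rules, it
does not depend on the weights at all. Since Lemma~\ref{lem:blocks} allows
arbitrary ballots, the proof also shows that unrestricted manipulation by one
voter is \NP-hard for the rules in part~(c).

We have not revisited the axiomatic results of~\cite{LMN}, their examples of
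harmful free-riding, or their results on optimization-based rules. Two of their
questions are also left open here: whether hardness persists with two candidates
per issue, and whether part~(b) extends to all rules in part~(d).

\end{document}
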